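\documentclass[a4paper]{amsart}
\usepackage{amssymb,tikz-cd,enumitem}
\usepackage[square]{natbib}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{lemma}[definition]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}
\newtheorem{example}[definition]{Example}

\newcommand{\M}{\mathcal{M}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\Alg}{\mathbb{A}}
\newcommand{\Cat}{\mathbf{Cat}}
\newcommand{\Set}{\mathbf{Set}}
\newcommand{\Mod}{\mathbf{Mod}}
\newcommand{\Diag}{\mathbf{Diag}}
\newcommand{\Ty}{\mathrm{Ty}}
\newcommand{\Tm}{\mathrm{Tm}}
\newcommand{\Eq}{\mathrm{Eq}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\md}{\mathsf{mod}}
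\newcommand{\pr}{\mathsf{p}}
\newcommand{\vv}{\mathsf{v}}
\newcommand{\Cl}{\mathrm{C}}
\newcommand{\La}{\mathrm{L}}
\newcommand{\mt}[2]{\langle #1\,|\,#2\rangle}

\title{An internal language theorem for multimodal type theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{modal type theory, internal language, comprehension category, coalgebra, locally cartesian closed category}

\begin{document}

\begin{abstract}
Extensional Martin-L\"of type theory is the internal language of locally cartesian closed categories.
We prove the corresponding result for multimodal type theory over an arbitrary small 2-category $\M$.
Its strict models, localised at the morphisms that are equivalences on closed types, form the $(2,1)$-category of $\M$-shaped diagrams of locally cartesian closed categories and left exact functors.
Neither left adjoints nor infinite limits are assumed.
This answers M.~Shulman's question whether infinite limits are needed to interpret the theory and, for the extensional theory, his question whether there is an internal language correspondence.
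The proof rests on a description of contexts as algebras, and is phrased using Coraglia and Emmenegger's description of terms as coalgebras.
We deduce that the theory is complete for diagrams, and that making the modalities dependent right adjoints is conservative.
\end{abstract}

\maketitle

\section{Introduction}

Modal type theories are meant to reason about several categories at once, together with functors between them.
The multimodal type theory MTT of \citet{gknb} does so for any shape of diagram, given as a 2-category $\M$.
Each object of $\M$, or \emph{mode}, carries a dependent type theory, and each arrow $\mu\colon p\to q$ contributes the rules
\[
\frac{\vdash_q\Gamma\ \mathtt{ctx}}{\vdash_p\Gamma/\mu\ \mathtt{ctx}}
\hspace{3em}
\frac{\Gamma/\mu\vdash_p A\ \mathtt{Type}}{\Gamma\vdash_q\mt{\mu}{A}\ \mathtt{Type}}
\hspace{3em}
\frac{\Gamma/\mu\vdash_p a:A}{\Gamma\vdash_q\md_\mu a:\mt{\mu}{A}}
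\]
The \emph{modal type} $\mt{\mu}{-}$ stands for a functor of the diagram.
The \emph{lock} $-/\mu$ behaves like a left adjoint to it, and the diagram need not contain anything of the kind.

Without modalities, extensional type theory is known to correspond exactly to locally cartesian closed categories \citep{seely,hofmann,cd}.
With modalities, what is known are constructions of models.
\citet{dra} and \citet{gknb} build them from functors that do have left adjoints, and \citet{zwanziger} treats calculi for a comonad or an adjunction.
The closest work to ours is that of \citet{shulman}, whose \emph{co-dextrification} supplies the missing adjoints.
It requires the categories to have, and the functors to preserve, limits of the size of $\M$, or of a 2-category from which $\M$ is obtained by adding right adjoints.
It thus covers finite diagrams of toposes, but not an arbitrary left exact endofunctor.
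In his concluding section Shulman asks whether the hypothesis on limits can be weakened.
He also asks for an internal language correspondence, for instance a homotopy theory of models that presents diagrams of categories.

We show that finite limits suffice, whatever $\M$ is, and we prove the correspondence for extensional MTT.
Every diagram $D$ of locally cartesian closed categories and left exact functors generates a theory $\La D$, and the closed types of $\La D$ give back $D$.
Locks therefore create no new objects, arrows or equations.
It follows that strict models present the $(2,1)$-category of diagrams, in the sense in which \citet{kl} formulate internal language statements.
Our theory has $\Sigma$-types, modal $\Pi$-types and extensional equality types that commute with the modalities, and it has no universes.
For intensional identity types we obtain the interpretation, but we do not claim the correspondence.

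We describe terms in the language of \citet{ce}.
They identify the terms of a model with the coalgebras of its weakening comonad.
As a result, models and their morphisms are determined by contexts and types, and a comparison of types up to vertical isomorphism already fixes a comparison of terms.
Our proof has two steps.
First we build a model $\Alg(D)$ whose contexts are algebras for a many-sorted theory read off from $D$.
Locks relabel the sorts, comprehension freely adjoins an element, and the coalgebras turn out to be the elements.
Then we glue $\Alg(D)$ to an arbitrary model that interprets $D$, along vertical isomorphisms of types.
The glued model has the same coalgebras as $\Alg(D)$, and this gives conservativity with no normalisation argument.

Several ingredients are adapted from elsewhere.
Our algebras are in essence Shulman's co-dextrification, applied to categories of pro-objects \citep[\S8]{sga}.
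Their types are local universes \citep{lw}.
Contexts form the opposite of a category of algebras also in \citep{bidlingmaier}.
Gluing of models is developed in \citep{khs}, and the final retract argument is familiar from two-dimensional monad theory \citep{bkp}.

In Section~\ref{sec:alg} we introduce the algebras of a diagram and compute their free extensions.
In Section~\ref{sec:defs} we define models, and construct the adjunction between models and diagrams in Corollary~\ref{cor:adj}.
Section~\ref{sec:main} proves that it induces an equivalence, which is Theorem~\ref{thm:main}.
It ends with completeness, dependent right adjoints, and the intensional case.

\section{An adjunction between algebras and left exact functors}\label{sec:alg}

We fix a small 2-category $\M$.
We abbreviate ``locally cartesian closed'' to \emph{lcc}.
An lcc category has all finite limits, and an lcc functor preserves finite limits and dependent products up to isomorphism.

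\subsection{Diagrams and their algebras}

\begin{definition}\label{def:diag}
A \emph{diagram} is a pseudofunctor $D\colon\M\to\Cat$ such that every $D_r$ is a small lcc category and every $D_\mu$ is left exact.
We write $d$ for the isomorphisms $D_\nu D_\mu\to D_{\nu\mu}$ and $\mathrm{Id}\to D_1$.

A \emph{morphism} of diagrams is a pseudonatural transformation whose components are lcc functors.
Diagrams and morphisms form a category $\Diag$.
With invertible modifications as 2-cells they form a $(2,1)$-category $\Diag_2$.
\end{definition}

A morphism is an equivalence in $\Diag_2$ exactly when its components are equivalences of categories.
For the rest of the section we fix a diagram $D$.
Given a set-valued functor $Q$, we write $f\cdot y$ for $Q(f)(y)$, and say that $y$ is \emph{over} $x$ when $f\cdot y=x$.

\begin{definition}\label{def:alg}
An \emph{algebra} $P$ at a mode $r$ consists of a left exact functor $P_\nu\colon D_q\to\Set$ for every $\nu\colon q\to r$, and of natural transformations
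\[
(-)^\alpha\colon P_\nu\to P_{\nu'}
\qquad\text{and}\qquad
\md_\mu\colon P_{\nu\mu}\to P_\nu D_\mu
\]
for every $\alpha\colon\nu\Rightarrow\nu'$ and every $\mu\colon p\to q$.
They are subject to the following equations, where $\beta\colon\mu\Rightarrow\mu'$.
\begin{enumerate}[label=(A\arabic*)]
\item $x^{\id}=x$ and $(x^\alpha)^{\alpha'}=x^{\alpha'\circ\alpha}$.
\item $\md_\mu(x^{\alpha\mu})=(\md_\mu x)^\alpha$.
\item $\md_{\mu'}(x^{\nu\beta})=D_\beta\cdot\md_\mu x$.
\item $\md_{\mu\varrho}x=d\cdot\md_\mu\md_\varrho x$ and $\md_1x=d\cdot x$.
\end{enumerate}
A \emph{homomorphism} is a family of natural transformations $h_\nu\colon P_\nu\to P'_\nu$ commuting with the operations.
An algebra is \emph{strong} if every $\md_\mu$ is invertible.
\end{definition}

One should think of $P$ as a context $\Gamma$, and of $P_\nu X$ as the set of terms of type $X$ in $\Gamma/\nu$.
We call $P_1$ the \emph{unlocked part} of $P$.

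\begin{remark}\label{rem:locks}
Given $P$ at $r$ and $\mu\colon q\to r$, the formula $(P/\mu)_\nu:=P_{\mu\nu}$ defines an algebra at $q$, functorially in $P$.
We have $P/1=P$ and $(P/\nu)/\mu=P/\nu\mu$ on the nose, although $D$ is only a pseudofunctor.
A 2-cell $\alpha\colon\mu\Rightarrow\mu'$ gives maps $x\mapsto x^{\alpha\nu}$.
By (A1), the interchange law and (A2), they form a homomorphism $P/\mu\to P/\mu'$, natural in $P$.
This assignment respects vertical composition by (A1), and whiskering by definition.
So the opposites of the categories of algebras form a strict 2-functor on $\M^{\mathrm{coop}}$.
\end{remark}

\begin{lemma}\label{lem:radj}
The functor $P\mapsto P_1$, from algebras at $r$ to left exact functors $D_r\to\Set$, has a right adjoint $R$.
Every $RQ$ is strong.
\end{lemma}

\begin{proof}
Put $(RQ)_\nu:=QD_\nu$, with $x^\alpha:=D_\alpha\cdot x$ and $\md_\mu x:=d^{-1}\cdot x$.
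Then (A1)--(A4) are the images under $Q$ of the pseudofunctor axioms.

Given $\psi\colon P_1\to Q$, define $h_\nu x:=\psi(\md_\nu x)$.
This commutes with $(-)^\alpha$ by (A3) and with $\md_\mu$ by (A4).
Also by (A4), we recover $\psi$ as $\psi x=d^{-1}\cdot h_1x$.
Conversely, let $h\colon P\to RQ$ be any homomorphism and define $\psi$ by the last formula.
Then
\[
\psi(\md_\nu x)=d^{-1}\cdot\md_\nu(h_\nu x)=d^{-1}\cdot d^{-1}\cdot h_\nu x=h_\nu x,
\]
because $D_\nu\to D_1D_\nu\to D_\nu$ is the identity.
The two constructions are thus inverse to each other, and they are natural in $P$ and $Q$.
\end{proof}

The unit of this adjunction is invertible at strong algebras.
So the opposite of the category of strong algebras is equivalent to the category of pro-objects of $D_r$.

\subsection{Free extensions}

Algebras are the models of a finite limit sketch, so they can be presented by generators and relations.
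In particular there is an initial algebra $I$ at each mode.
Moreover, let $f\colon Y\to X$ be an arrow of $D_q$, let $\mu\colon q\to r$ and let $x\in P_\mu X$.
Then there is a universal homomorphism
\[
i\colon P\to P[\mu;f,x]
\]
equipped with a \emph{generic element} $y\in P[\mu;f,x]_\mu Y$ over $ix$.
The same holds within strong algebras.
We shall only need to know the unlocked parts of these algebras.

For $g\colon Y\to X$ and $Z$ in $D_r$, let $Z^g\to X$ be the exponential of $X\times Z\to X$ by $g$ in $D_r/X$.
It comes with an evaluation $\ev\colon Z^g\times_XY\to Z$.
For a left exact $Q\colon D_r\to\Set$ and $x\in QX$, put
\[
Q\{g,x\}(Z):=\{z\in Q(Z^g)\mid z\text{ is over }x\}.
\]

\begin{lemma}\label{lem:poly}
The functor $Q\{g,x\}$ is the universal left exact functor equipped with a natural transformation $i$ from $Q$ and an element $y_0\in Q\{g,x\}(Y)$ over $ix$.
The transformation induced by $\psi\colon Q\to Q'$ and $y\in Q'Y$ over $\psi x$ is $z\mapsto\ev\cdot(\psi z,y)$.
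\end{lemma}

\begin{proof}
The functor $Z\mapsto Z^g$ from $D_r$ to $D_r/X$ is a right adjoint, and taking the fibre of $Q$ over $x$ is left exact on $D_r/X$.
Hence $Q\{g,x\}$ is left exact.
The arrow $X\times Z\to Z^g$ that names the constant functions gives $i$.
The arrow $X\to Y^g$ that names the inclusions of the fibres gives $y_0$.

The formula in the statement is natural in $Z$.
By the $\beta$-law for exponentials it extends $\psi$ and sends $y_0$ to $y$.
For uniqueness, regard $z\in Q\{g,x\}(Z)$ as an element of $Q(Z^g)$.
The $\eta$-law says that $z=\ev\cdot(iz,y_0)$ in $Q\{g,x\}$, so the image of $z$ is forced.
\end{proof}

\begin{corollary}\label{cor:ext}
The following hold both for algebras and for strong algebras.
\begin{enumerate}
\item There is a unique isomorphism $P[\mu;f,x]_1\cong P_1\{D_\mu f,\md_\mu x\}$ under $P_1$ that takes $\md_\mu y$ to $y_0$.
It is natural in $(P,x)$.
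\item $I_1\cong D_r(1,-)$, and $I[1;X\to1,*]_1\cong D_r(X,-)$ with generic element $\id_X$.
\end{enumerate}
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:radj}, a transformation $P[\mu;f,x]_1\to Q$ amounts to a homomorphism $P[\mu;f,x]\to RQ$.
This in turn amounts to a transformation $\psi\colon P_1\to Q$ and an element of $QD_\mu Y$ over $\psi(\md_\mu x)$, namely the image of $\md_\mu y$.
So the two sides of (1) have the same universal property, by Lemma~\ref{lem:poly}.
Likewise, transformations into $Q$ from the two functors in (2) correspond to elements of $Q1$ and of $QX$, and the Yoneda lemma applies.
\end{proof}

When $\mu=1$, we use (A4) to read (1) as $P[1;f,x]_1\cong P_1\{f,x\}$.

\section{The categories of interest}\label{sec:defs}

\subsection{Terms as coalgebras}

A \emph{discrete comprehension category} \citep{jacobs} consists of a category $K$ of contexts, a presheaf $\Ty$ on it, and an arrow $\pr\colon\Gamma.A\to\Gamma$ for every $A\in\Ty(\Gamma)$.
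In addition, every $\sigma\colon\Delta\to\Gamma$ comes with an arrow $\sigma^+\colon\Delta.A[\sigma]\to\Gamma.A$, functorial in $\sigma$, which exhibits $\Delta.A[\sigma]$ as the pullback of $\pr$ along $\sigma$.

Weakening, $(\Gamma,A)\mapsto(\Gamma.A,A[\pr])$, is a comonad on the category of elements of $\Ty$.
We \emph{define} $\Tm(\Gamma,A)$ to be the set of coalgebra structures on $(\Gamma,A)$.
These are the sections of $\pr$, and the cofree coalgebra is the variable $\vv\in\Tm(\Gamma.A,A[\pr])$.
Taking coalgebras is an equivalence between discrete comprehension categories and categories with families, with strict morphisms on both sides \citep[Theorem~4.1 and Section~4.3]{ce}.
So we never need to specify the terms of a model, or the action of a morphism on them.

We write $T(\Gamma)$ for the category whose objects are the types over $\Gamma$, and whose arrows $A\to B$ are the arrows $\Gamma.A\to\Gamma.B$ over $\Gamma$.
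These are the vertical arrows of the full comprehension category called the \emph{heart} in \citep{ce}.
They act on coalgebras by composition, and they are determined by this action.

\begin{lemma}\label{lem:yoneda}
Arrows $A\to B$ in $T(\Gamma)$ correspond bijectively to families of functions $\Tm(\Delta,A[\sigma])\to\Tm(\Delta,B[\sigma])$ natural in $\sigma\colon\Delta\to\Gamma$.
Isomorphisms correspond to families of bijections.
\end{lemma}

\begin{proof}
The presheaf $\sigma\mapsto\Tm(\Delta,A[\sigma])$ on $K/\Gamma$ is represented by $\Gamma.A$.
\end{proof}

From now on we omit reindexings that are clear from the context.

\subsection{The category of models}

Call an arrow $w\colon\Delta\to\Gamma$ \emph{dense} if reindexing $\Tm(\Gamma,B)\to\Tm(\Delta,B[w])$ is bijective for every $B\in\Ty(\Gamma)$.

\begin{definition}\label{def:model}
A \emph{model} $\KK$ consists of the following.
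\begin{enumerate}[label=(M\arabic*)]
\item A strict 2-functor $K\colon\M^{\mathrm{coop}}\to\Cat$, and a terminal object $\diamond$ in each $K_r$.
We write $\Gamma/\mu$ for the action of an arrow, and $\Gamma/\alpha\colon\Gamma/\mu'\to\Gamma/\mu$ for that of a 2-cell $\alpha\colon\mu\Rightarrow\mu'$.
\item A discrete comprehension category on each $K_r$.
\item For $A\in\Ty(\Gamma/\mu)$, an arrow $\pr\colon\Gamma.^\mu A\to\Gamma$ and a term $\vv$ of $A[\pr/\mu]$.
They are universal among pairs of an arrow $\sigma\colon\Delta\to\Gamma$ and a term of $A[\sigma/\mu]$.
For $\mu=1$ they are those of (M2).
\item Types $1$, $\Sigma(A,B)$, $\Eq(a,a')$ and $\Pi^\mu(A,B)$, with bijections
\begin{align*}
\Tm(\Gamma,1)&\cong\{*\},&
\Tm(\Gamma,\Sigma(A,B))&\cong\textstyle\coprod_{a\in\Tm(\Gamma,A)}\Tm(\Gamma,B[a]),\\
\Tm(\Gamma,\Eq(a,a'))&\cong\{*\mid a=a'\},&
\Tm(\Gamma,\Pi^\mu(A,B))&\cong\Tm(\Gamma.^\mu A,B).
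\end{align*}
\item For $A\in\Ty(\Gamma/\mu)$, a type $\mt{\mu}{A}\in\Ty(\Gamma)$ and a function $\md_\mu\colon\Tm(\Gamma/\mu,A)\to\Tm(\Gamma,\mt{\mu}{A})$.
For all $\nu$ and all $A\in\Ty(\Gamma/\nu\mu)$, the arrow
\[
m=(\pr,\md_\mu\vv)\colon\Gamma.^{\nu\mu}A\to\Gamma.^\nu\mt{\mu}{A}
\]
is required to be dense.
\item If $\md_\mu a=\md_\mu a'$, then $\mt{\mu}{\Eq(a,a')}$ is required to have a term.
\end{enumerate}
The types, bijections and functions in (M4) and (M5) commute strictly with reindexing.
A model is \emph{strong} if every $\md_\mu$ is bijective.

A \emph{morphism} consists of functors on contexts and natural transformations on types that strictly preserve all these data.
Small models and their morphisms form a category $\Mod$.
\end{definition}

\begin{remark}\label{rem:syntax}
These are the models of \citep{gknb}, with extensional equality and without universes or Booleans.
\begin{enumerate}
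\item The elimination rule for modal types makes reindexing along $m$ surjective on terms, and eliminating into $\Eq$ makes it injective.
Conversely, the inverse bijection is an eliminator that commutes with reindexing.
\item Rule (M6) is what makes the modalities preserve equalisers.
It is derivable for types in a universe closed under the type formers: extend the family $\mt{\mu}{\Eq(a,-)}$ along $m$, and compare its values at $\md_\mu a$ and $\md_\mu a'$.
An intensional counterpart is commonly postulated, as in \citep{gwb}.
\item In a strong model $\mt{\mu}{-}$ is a \emph{dependent right adjoint} to the lock \citep{dra}.
\item Shulman states his questions for MATT, a variant of MTT with restrictions on the use of arrows and with negative modalities for right adjoints in $\M$.
We impose no restrictions, so in his terms every arrow is tangible, sharp and transparent.
By an observation of Gratzer \citep[Section~2]{shulman}, the negative modalities are then definable except for their $\eta$-rule.
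That rule follows here from the density of $m$.
\end{enumerate}
\end{remark}

By (M4), each $T(\Gamma)$ is an lcc category and reindexing is an lcc functor \citep{seely,cd}.
We have $\Tm(\Gamma,A)\cong T(\Gamma)(1,A)$.

\subsection{The diagram of closed types}

The functoriality of modal types is known \citep{gknb,gratzer}.
We derive it here in the form that we need.

\begin{lemma}\label{lem:dense}
Dense arrows contain the isomorphisms and are closed under composition.
If $w\colon\Delta\to\Gamma$ is dense, so is $w^+\colon\Delta.A[w]\to\Gamma.A$.
If $w\colon\Delta\to\Gamma.A$ is dense, every arrow $\Delta\to\Gamma.B$ over $\Gamma$ factors through $w$ by a unique arrow $A\to B$ of $T(\Gamma)$.
\end{lemma}

\begin{proof}
The first claim is immediate.
For the second, terms of $B$ over $\Gamma.A$ are terms of $\Pi^1(A,B)$ over $\Gamma$, naturally in $\Gamma$.
The third is density of $w$ for the type $B[\pr]$.
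\end{proof}

\begin{lemma}\label{lem:lex}
The operation $\mt{\mu}{-}$ extends uniquely to a functor $T(\Gamma/\mu)\to T(\Gamma)$ such that $\mt{\mu}{f}(\md_\mu a)=\md_\mu(fa)$ for all $\Delta\to\Gamma$ and all terms $a$ over $\Delta/\mu$.
This functor commutes with reindexing and is left exact.
\end{lemma}

\begin{proof}
An arrow $f\colon A\to B$ induces $\Gamma.^\mu A\to\Gamma.^\mu B$.
Since $m\colon\Gamma.^\mu A\to\Gamma.\mt{\mu}{A}$ is dense, Lemma~\ref{lem:dense} gives a unique $\mt{\mu}{f}$.
Uniqueness yields functoriality and compatibility with reindexing.

Let $L$ be the limit of a finite diagram, and $L'$ the limit of its image.
By Lemma~\ref{lem:dense}, it is enough to show that the arrow $\Gamma.^\mu L\to\Gamma.L'$ induced by $\md_\mu$ is dense.
For the empty diagram it is invertible.
For a binary product it is, up to isomorphism, the composite
\[
\Gamma.^\mu A.^\mu B\xrightarrow{\ m\ }\Gamma.^\mu A.\mt{\mu}{B}\xrightarrow{\ m^+\ }\Gamma.\mt{\mu}{A}.\mt{\mu}{B}.
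\]
Hence $\mt{\mu}{-}$ preserves finite products, and so it preserves subterminal objects.
We have not used (M6) so far.

Now let $f,g\colon A\to B$, and put $\Delta:=\Gamma.^\mu A$.
Consider
\[
E:=\Eq(f\vv,g\vv)\in\Ty(\Delta/\mu),\qquad
E':=\Eq(\md_\mu f\vv,\md_\mu g\vv)\in\Ty(\Delta).
\]
The type $E'$ has a term over $\Delta.^\mu E$, hence over $\Delta.\mt{\mu}{E}$.
By (M6), the type $\mt{\mu}{E}$ has a term over $\Delta.E'$.
Both types are subterminal, so they are isomorphic.
For the equaliser of $f$ and $g$, the arrow in question is therefore the dense composite
\[
\Delta.^\mu E\xrightarrow{\ m\ }\Delta.\mt{\mu}{E}\cong\Delta.E'\xrightarrow{\ m^+\ }\Gamma.\mt{\mu}{A}.\Eq(\mt{\mu}{f}\vv,\mt{\mu}{g}\vv).\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:core}
The categories of closed types $(\Cl\KK)_r:=T(\diamond)$ and the functors $F_\mu A:=\mt{\mu}{A}$ form a diagram.
This defines a functor $\Cl\colon\Mod\to\Diag$.
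\end{proposition}

\begin{proof}
The functor $F_\mu$ is reindexing along $\diamond/\mu\to\diamond$ followed by $\mt{\mu}{-}$, so it is left exact.
For any $k\geq0$, the natural map
\[
\md_{\nu_1}\cdots\md_{\nu_k}\colon\Tm(-/\nu_1\cdots\nu_k,A)\to\Tm(-,F_{\nu_1}\cdots F_{\nu_k}A)
\]
is represented by a composite of arrows $m$.
By Lemma~\ref{lem:dense} it is \emph{universal}: every natural map from its domain to $\Tm(-,B)$, with $B$ closed, factors uniquely through it.
So there are unique isomorphisms $F_\nu F_\mu\to F_{\nu\mu}$ and $\mathrm{Id}\to F_1$, and unique transformations $F_\alpha$, that act by
\[
\md_\nu\md_\mu a\mapsto\md_{\nu\mu}a,\qquad
a\mapsto\md_1a,\qquad
\md_\mu a\mapsto\md_{\mu'}(a[\Gamma/\alpha]).
\]
Each naturality or coherence condition equates two arrows out of some $F_{\nu_1}\cdots F_{\nu_k}A$.
By (M1) and the naturality of $\md$, they agree on the terms $\md_{\nu_1}\cdots\md_{\nu_k}a$.
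Hence they are equal.
A morphism of models preserves all these constructions, and the lcc structure, strictly.
\end{proof}

Let $u_r\colon D_r\to(\Cl\KK)_r$ be lcc functors, and let $u_\mu\colon F_\mu u_p\to u_qD_\mu$ be natural isomorphisms.
For a context $\Gamma$ at $r$, define left exact functors and operations
\begin{equation}\label{eq:N}
(N\Gamma)_\nu X:=\Tm(\Gamma/\nu,uX),\qquad
a^\alpha:=a[\Gamma/\alpha],\qquad
\md^u_\mu a:=u_\mu(\md_\mu a).
\end{equation}

\begin{lemma}\label{lem:N}
The family $u$ is a morphism $D\to\Cl\KK$ if and only if every $N\Gamma$ is an algebra.
In that case $\sigma\colon\Delta\to\Gamma$ induces a homomorphism $N\sigma\colon N\Gamma\to N\Delta$, and $N$ commutes strictly with the actions of the arrows and 2-cells of $\M$.
\end{lemma}

\begin{proof}
Equations (A1) and (A2) always hold, by (M1) and naturality in $\Gamma$.
The three axioms for a pseudonatural transformation concern 2-cells, composites and identities.
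They equate arrows out of $F_\mu uX$, $F_\mu F_\varrho uX$ and $uX$, respectively.
Evaluated at $\md_\mu a$, $\md_\mu\md_\varrho a$ and $a$, they become (A3) and the two equations (A4).
By universality they are equivalent to these equations.
The last claim is read off from \eqref{eq:N} and Remark~\ref{rem:locks}.
\end{proof}

\begin{corollary}\label{cor:adj}
The functor $\Cl$ has a left adjoint $\La$.
Its restriction to strong models has a left adjoint $\La^{\mathrm{s}}$.
\end{corollary}

\begin{proof}
Once coalgebras are taken as a sort of terms, $\Mod$ is the category of models of a generalised algebraic theory \citep{cartmell}.
Density is expressed by an inverse operation.
Rule (M6) is expressed by an operation on terms of $\Eq(\md_\mu a,\md_\mu a')$, which is unique because $\mt{\mu}{\Eq(a,a')}$ is subterminal.
Morphisms automatically preserve these operations.
For strong models we also add an inverse to $\md_\mu$.

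Given $D$, extend the theory by the following constants and equations:
\begin{enumerate}
\item a closed type for each object of each $D_r$, and a term for each arrow, with the equations of a functor;
\item inverses to the comparison arrows for finite limits, and then to those for dependent products;
\item the components of the $u_\mu$ and their inverses, with the equations of a pseudonatural transformation.
\end{enumerate}
A model of the extended theory is a model $\KK$ with a morphism $D\to\Cl\KK$.
Its initial model is therefore a universal arrow $\eta\colon D\to\Cl\La D$.
\end{proof}

We call the syntactic model $\La D$ the \emph{internal language} of $D$.

\section{The equivalence between models and diagrams}\label{sec:main}

A morphism of models is a \emph{weak equivalence} if $\Cl$ takes it to an equivalence.
Thanks to function types, this means that it is bijective on the closed terms of each closed type, and surjective on closed types up to isomorphism.
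Let $W$ be the class of weak equivalences.
Our main result is the following.

\begin{theorem}\label{thm:main}
For every diagram $D$, the unit $\eta\colon D\to\Cl\La D$ is an equivalence.
For every model $\KK$, the counit $\La\Cl\KK\to\KK$ is a weak equivalence.
The functor $\Cl$ induces an equivalence of $\infty$-categories
\[
\Mod[W^{-1}]\simeq\Diag_2.
\]
The same holds for strong models, with $\La^{\mathrm{s}}$ in place of $\La$.
\end{theorem}

To every morphism $u\colon D\to\Cl\KK$ we shall associate a span of models as on the left, and a strictly commuting triangle as on the right.
\[
\begin{tikzcd}
&\GG\ar[dl,"\pi"']\ar[dr,"\pi'"]&\\
\KK&&\Alg(D)
\end{tikzcd}
\hspace{5em}
\begin{tikzcd}
&\Cl\GG\ar[d,"\Cl\pi"]\\
D\ar[ur,"\tilde u","\simeq"']\ar[r,"u"']&\Cl\KK
\end{tikzcd}
\]
The two models are built in Propositions~\ref{prop:alg} and~\ref{prop:glue}, and the triangle in Proposition~\ref{prop:lift}.

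\begin{remark}
The biequivalence of \citet{cd} concerns \emph{democratic} models, where every context is isomorphic to some $\diamond.A$.
That condition is too restrictive here.
In a strong model, an isomorphism $(\diamond.B)/\mu\cong\diamond.A$ makes $A$ the value at $B$ of a left adjoint to $F_\mu$.
This is why we keep all models and localise.
\end{remark}

\begin{example}
One can take for $\M$ any small 2-category of elementary toposes, left exact functors and natural transformations, and for $D$ the inclusion.
For a smaller example, let $\M$ be free on one endomorphism.
Let it act on the topos of sets of rank below $\omega+\omega$ as the ultrapower by a non-principal ultrafilter on $\mathbb{N}$.
This functor does not preserve the intersection of the subsets $\{n,n+1,\dots\}$ of $\mathbb{N}$.
So it has no left adjoint, and it does not preserve the limits required by co-dextrification.
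\end{example}

\subsection{The model of algebras}

Fix a diagram $D$, and choose finite limits and the objects $Z^g$ in each $D_r$.
Let $\kappa$ be an infinite cardinal that bounds the sizes of $\M$ and $D$.
To get a small model, we only take algebras whose underlying sets have hereditary cardinality at most $\kappa$.
They are closed under locks, and we choose initial algebras and free extensions among them.

\begin{proposition}\label{prop:alg}
There is a model $\Alg(D)$ whose category of contexts at $r$ is the opposite of the category of algebras at $r$.
A type over $P$ is a pair $(f,x)$ of an arrow $f\colon Y\to X$ of $D_r$ and an element $x\in P_1X$, and
\begin{equation}\label{eq:terms}
\Tm(P,(f,x))\cong\{y\in P_1Y\mid f\cdot y=x\}.
\end{equation}
In the same way, strong algebras form a strong model.
\end{proposition}

\begin{proof}
Remark~\ref{rem:locks} gives (M1), with $\diamond:=I$.
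A homomorphism $h$ acts on a type $B=(f,x)$ by $hB:=(f,h_1x)$, which is strictly functorial.
Put $P.^\mu(f,x):=P[\mu;f,x]$.
Free extensions are stable under pushout, so the case $\mu=1$ gives (M2).
A coalgebra is then a retraction of $P\to P[1;f,x]$, which proves \eqref{eq:terms}.
With \eqref{eq:terms}, the universal property of $P[\mu;f,x]$ is (M3).

Note that the types and terms over $P$ depend only on $P_1$.
Hence a homomorphism is dense whenever its unlocked part is invertible.

We turn to (M4).
Put $1:=(\id_1,*)$.
For terms $y,y'$ of $(f,x)$ put $\Eq(y,y'):=(\delta,(y,y'))$, where $\delta\colon Y\to Y\times Y$ is the diagonal.
These types have the required terms by \eqref{eq:terms}.

Let $A=(f,x)$ be a type over $P/\mu$, and let $B=(g\colon Z'\to Z,z)$ be a type over $P.^\mu A$.
By Corollary~\ref{cor:ext}, $z$ is an element of $P_1(Z^{D_\mu f})$ over $\md_\mu x$.
Put
\[
\Pi^\mu(A,B):=\bigl(g^{D_\mu f}\colon(Z')^{D_\mu f}\to Z^{D_\mu f},\ z\bigr).
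\]
Its terms are the elements of $P_1\{D_\mu f,\md_\mu x\}(Z')$ over $z$, that is, the terms of $B$.
When $\mu=1$ we regard $z$ as an element of $P_1(Z^f)$ and put
\[
\Sigma(A,B):=\bigl((Z^f\times_XY)\times_ZZ'\to Z^f,\ z\bigr).
\]
Since $P_1$ is left exact, a term of this type is an element $y$ over $x$ together with an element of $P_1Z'$ over $\ev\cdot(z,y)$.
By Lemma~\ref{lem:poly}, the latter is a term of $B[y]$.

For (M5), put $\mt{\mu}{(f,x)}:=(D_\mu f,\md_\mu x)$, and let $\md_\mu$ act on terms as the operation of $P$.
The arrow $m$ is the homomorphism
\[
P[\nu;D_\mu f,\md_\mu x]\to P[\nu\mu;f,x]
\]
that sends the generic element $y'$ to $\md_\mu y$.
Its unlocked part sends $\md_\nu y'$ to $\md_\nu\md_\mu y=d^{-1}\cdot\md_{\nu\mu}y$.
By Corollary~\ref{cor:ext}, both unlocked parts arise from $P_1$ by freely adjoining these elements over $\md_\nu\md_\mu x$, along $D_\nu D_\mu f$.
So the unlocked part of $m$ is invertible, and $m$ is dense.

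For (M6), suppose that $\md_\mu y=\md_\mu y'$.
Since $P_1D_\mu$ preserves products, $D_\mu\delta\cdot\md_\mu y=\md_\mu(y,y')$.
Thus $\md_\mu y$ is a term of $\mt{\mu}{\Eq(y,y')}$.

In each of these definitions the arrow does not depend on $P$, while the element and the operations on terms are natural in $P$.
So they all commute strictly with reindexing.
Finally, if $P$ is strong then $\md_\mu$ restricts to a bijection between the fibres in \eqref{eq:terms}.
\end{proof}

\subsection{Gluing along vertical isomorphisms}

Fix a model $\KK$ and a morphism $u\colon D\to\Cl\KK$.
Take $\kappa$ so large that the algebras $N\Gamma$ of Lemma~\ref{lem:N} are contexts of $\Alg(D)$.

\begin{definition}\label{def:pres}
Let $A$ be a type over $\Gamma$, and let $B=(f\colon Y\to X,x)$ be a type over $N\Gamma$.
A \emph{presentation} $\iota\colon A\approx B$ is a family of bijections
\[
\Tm(\Delta,A[\sigma])\cong\Tm(N\Delta,(N\sigma)B)
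\]
natural in $\sigma\colon\Delta\to\Gamma$.
\end{definition}

By \eqref{eq:terms} and Lemma~\ref{lem:yoneda}, a presentation is the same as a vertical isomorphism between $A$ and the fibre of $uf$ over $x$.
Equivalently, it is an arrow $\iota\colon A\to uY$ of $T(\Gamma)$ that exhibits $A$ as the pullback of $uf$ along $x\colon1\to uX$.

\begin{lemma}\label{lem:key}
Let $\iota\colon A\approx B$ be a presentation over $\Gamma/\mu$.
\begin{enumerate}
\item There is a unique presentation $\iota_\mu\colon\mt{\mu}{A}\approx\mt{\mu}{B}$ with $\iota_\mu(\md_\mu a)=\md^u_\mu(\iota a)$.
\item Let $n\colon(N\Gamma).^\mu B\to N(\Gamma.^\mu A)$ be the homomorphism that extends $N\pr$ and sends the generic element to $\iota\vv$.
Its unlocked part is invertible.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Write $B=(f,x)$.
By Lemma~\ref{lem:lex}, the arrow $\mt{\mu}{\iota}$ exhibits $\mt{\mu}{A}$ as the pullback of $F_\mu uf$ along $\md_\mu x$.
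Since $u_\mu$ is a natural isomorphism, $\iota_\mu:=u_\mu\circ\mt{\mu}{\iota}$ exhibits it as the pullback of $uD_\mu f$ along $\md^u_\mu x$.
Uniqueness follows from the density of $m$.

(2) Put $g:=D_\mu f$ and $x':=\md^u_\mu x$.
By Corollary~\ref{cor:ext} and Lemma~\ref{lem:poly}, the component of $n_1$ at $Z$ is $z\mapsto\ev\cdot(z[\pr],\md^u_\mu\iota\vv)$.
By (1) it factors as
\[
(N\Gamma)_1\{g,x'\}(Z)\longrightarrow\Tm(\Gamma.\mt{\mu}{A},uZ)\longrightarrow\Tm(\Gamma.^\mu A,uZ).
\]
The second map is reindexing along the dense arrow $m$, so it is bijective.
The first map is $z\mapsto\ev\cdot(z[\pr],\iota_\mu\vv)$.
Its domain is the set of arrows $1\to u(Z^g)$ over $x'$ in $T(\Gamma)$.
Now $u$ followed by reindexing to $\Gamma$ is an lcc functor.
So evaluation identifies these arrows with the arrows into $uZ$ from the pullback of $ug$ along $x'$.
By (1) that pullback is $\mt{\mu}{A}$, and so the first map is bijective too.
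\end{proof}

\begin{proposition}\label{prop:glue}
There is a model $\GG$ with the following contexts and types.
\begin{enumerate}
\item A context is a triple $G=(\Gamma,P,\varphi)$, where $\varphi\colon P\to N\Gamma$ is a homomorphism.
\item A type over $G$ is a triple $(A,B,\iota)$, where $A\in\Ty(\Gamma)$, $B\in\Ty(P)$ and $\iota\colon A\approx\varphi B$.
\end{enumerate}
The projections $\pi\colon\GG\to\KK$ and $\pi'\colon\GG\to\Alg(D)$ are morphisms of models, and $\pi'$ is bijective on the terms of each type.
If $\KK$ is strong and we use strong algebras, then $\GG$ is strong.
\end{proposition}

\begin{proof}
An arrow $(\Gamma',P',\varphi')\to(\Gamma,P,\varphi)$ is an arrow $\sigma\colon\Gamma'\to\Gamma$ together with a homomorphism $s\colon P\to P'$ such that $\varphi's=(N\sigma)\varphi$.
By Lemma~\ref{lem:N}, $\M$ acts componentwise.
The triple $(\diamond,I,!)$ is terminal.
This gives (M1).
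Types are reindexed componentwise.

Given a type $(A,B,\iota)$ over $G/\mu$, put
\[
G.^\mu(A,B,\iota):=(\Gamma.^\mu A,\ P.^\mu B,\ n\varphi^+),
\]
where $\varphi^+\colon P.^\mu B\to(N\Gamma).^\mu\varphi B$ extends $\varphi$ and preserves the generic element.
An arrow into this context from $G'$ consists of an arrow $(\sigma,s)\colon G'\to G$, a term $a$ of $A$ over $\Gamma'/\mu$ and a term $b$ of $B$ over $P'/\mu$, such that
\begin{equation}\label{eq:glued}
\iota a=\varphi'b.
\end{equation}
Indeed, two homomorphisms out of $P.^\mu B$ agree as soon as they agree on $P$ and on the generic element.
For $\mu=1$ this description shows that the required squares are pullbacks, which gives (M2).
It also shows that the coalgebras on a type $(A,B,\iota)$ over $G$ are the pairs $(a,b)$ with $\iota a=\varphi b$.
Then \eqref{eq:glued} is (M3).
Since $\iota$ is bijective, each $b$ belongs to exactly one such pair.
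So $\pi'$ is bijective on terms.

The type formers act on the first two components as in $\KK$ and $\Alg(D)$.
It remains to give the presentations, which we do at an arbitrary $\sigma\colon\Delta\to\Gamma$.

For $1$, both sides are singletons.
For $\Eq$, let $(a,b)$ and $(a',b')$ be terms.
Since $\iota$ is injective, $a$ and $a'$ agree over $\Delta$ exactly when $\varphi b$ and $\varphi b'$ agree over $N\Delta$.
So both sides are singletons or both are empty.

For $\Sigma$ and $\Pi^\mu$, let $(A',B',\iota')$ be a type over the extended context.
For $\Sigma$ we use $(a,a')\mapsto(\iota a,\iota'a')$.
This is well defined and bijective, because $N(\sigma,a)\circ n\varphi^+$ is the homomorphism determined by $(N\sigma)\varphi$ and $\iota a$.
For $\Pi^\mu$ we use the composite
\begin{align*}
\Tm(\Delta,\Pi^\mu(A,A'))
&\cong\Tm(\Delta.^\mu A,A')
\cong\Tm(N(\Delta.^\mu A),B')\\
&\cong\Tm((N\Delta).^\mu B,B')
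\cong\Tm(N\Delta,\Pi^\mu(B,B')).
\end{align*}
Here the second bijection is $\iota'$, and the third is the inverse of the action of $n$, which exists by Lemma~\ref{lem:key}(2).
The implicit reindexings of $B'$ match, and the composite is natural, because $n$ is natural in $\Delta$.
This is again checked on $N\Delta$ and on the generic element.
For modal types we use $\iota_\mu$ from Lemma~\ref{lem:key}(1).

In each case the component at $\sigma$ depends only on the data reindexed along $\sigma$.
So the type formers commute strictly with reindexing.

By construction, the bijections (M4) of $\KK$ and $\Alg(D)$ preserve and reflect \eqref{eq:glued}.
For instance, the abstractions of $a'$ and $b'$ satisfy it exactly when $n^{-1}\iota'a'=\varphi^+b'$, that is, when $(a',b')$ is a term over the extended context.
This gives (M4).
The componentwise $\md_\mu$ is well defined, since
\[
\iota_\mu(\md_\mu a)=\md^u_\mu(\iota a)=\md^u_\mu(\varphi b)=\varphi(\md_\mu b).
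\]
Both projections preserve all these data strictly.

Finally, the density of $m$, rule (M6) and strength are properties of sets of terms.
They pass from $\Alg(D)$ to $\GG$ because $\pi'$ is bijective on terms.
In the strong case the construction makes sense because every $N\Gamma$ is strong.
\end{proof}

\begin{proposition}\label{prop:lift}
There is an equivalence of diagrams $\tilde u\colon D\to\Cl\GG$ such that $\Cl\pi\circ\tilde u=u$.
Moreover, $\pi'$ is a weak equivalence.
\end{proposition}

\begin{proof}
Put $\tilde uX:=(uX,(X\to1,*),\id)$.
This is a closed type because $u1$ is terminal.
By Proposition~\ref{prop:glue} and \eqref{eq:terms},
\begin{equation}\label{eq:utilde}
\Tm(G/\nu,\tilde uX)\cong P_\nu X
\end{equation}
naturally in $G=(\Gamma,P,\varphi)$, and under this bijection $\pi$ acts on terms as $\varphi$.
By Lemma~\ref{lem:yoneda}, the action of $D_r$ on the sets $P_1X$ makes $\tilde u$ a functor.
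Since $\varphi$ is natural, $\pi(\tilde uf)$ and $uf$ agree on the variable of $\diamond.uX$, so they are equal.

The arrows $\tilde uX\to\tilde uY$ are the terms of $\tilde uY$ over $\diamond.\tilde uX$.
By \eqref{eq:utilde} and Corollary~\ref{cor:ext}(2) they form the set $D_r(X,Y)$, with $\tilde uf$ corresponding to $f$.
So $\tilde u$ is fully faithful.
A closed type of $\GG$ has second component $(f,x)$ with $x\in I_1X\cong D_r(1,X)$.
Its terms over $G$ are naturally the elements of $P_1(x^*Y)$, so it is isomorphic to $\tilde u(x^*Y)$ by Lemma~\ref{lem:yoneda}.
Hence each component of $\tilde u$ is an equivalence, and in particular an lcc functor.
The same two computations in $\Alg(D)$ show that each component of $\Cl\pi'\circ\tilde u$ is an equivalence.
So $\pi'$ is a weak equivalence.

The terms of $F_\mu\tilde uX$ over $G$ are the elements of $P_1D_\mu X$ over the only element of $P_1D_\mu1$.
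This gives a natural isomorphism $\tilde u_\mu\colon F_\mu\tilde u\to\tilde uD_\mu$, which acts on these elements as the identity.
Under \eqref{eq:utilde}, the operations \eqref{eq:N} for $\tilde u$ at $G$ are those of $P$.
So $\tilde u$ is a morphism of diagrams by Lemma~\ref{lem:N}.
Since $\varphi$ commutes with $\md_\mu$, the arrows $\pi(\tilde u_\mu)$ and $u_\mu$ agree on the term $\md_\mu\vv$ over $\diamond.^\mu uX$.
They are equal by the density of $m$.
\end{proof}

Taking for $\KK$ the terminal model, we obtain the interpretation of the theory in an arbitrary diagram.

\begin{corollary}\label{cor:sound}
Every diagram $D$ is equivalent to $\Cl\Alg(D)$.
\qed
\end{corollary}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Proposition~\ref{prop:lift} to $\eta\colon D\to\Cl\La D$.
We get an equivalence $\tilde\eta\colon D\to\Cl\GG$ with $\Cl\pi\circ\tilde\eta=\eta$.
The universal property of $\eta$ gives $S\colon\La D\to\GG$ with $\Cl S\circ\eta=\tilde\eta$.
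Then $\Cl(\pi S)\circ\eta=\eta$, and so $\pi S=\id$.
Thus each component of $\eta$ is a retract, in the arrow category of $\Cat$, of the corresponding component of $\tilde\eta$.
Equivalences are closed under retracts, so $\eta$ is an equivalence.

By a triangle identity, the counit is then a weak equivalence.
By naturality of $\eta$, the functor $\La$ takes equivalences to weak equivalences.
Let $E$ be the class of equivalences in $\Diag$.
It follows that $\La$ and $\Cl$ induce mutually inverse equivalences between $\Mod[W^{-1}]$ and $\Diag[E^{-1}]$.

To identify $\Diag[E^{-1}]$ we use the following case of the dual of \citep[Proposition~1.3.4.7]{ha}.
Suppose that in a strict $(2,1)$-category each object $D$ has an object $D^{\cong}$ such that arrows $D'\to D^{\cong}$ correspond naturally and bijectively to 2-cells between arrows $D'\to D$.
Suppose also that the arrow $D\to D^{\cong}$ classifying the identity 2-cell is an equivalence.
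Then the $(2,1)$-category is the $\infty$-categorical localisation of its underlying category at the equivalences.
In $\Diag_2$ we take $(D^{\cong})_r$ to be the category of isomorphisms of $D_r$.
It is equivalent to $D_r$ through the diagonal, and a morphism into $D^{\cong}$ is exactly an invertible modification.
Hence $\Diag[E^{-1}]\simeq\Diag_2$.

For strong models, repeat the argument with strong algebras.
\end{proof}

\subsection{Completeness, strong models and intensional models}

Let $\KK_0$ be the initial model, that is, the pure syntax.
For every diagram $D$ there is a unique morphism $\KK_0\to\Alg(D)$.
By Corollary~\ref{cor:sound} it interprets closed types as objects of $D$, and closed terms as global elements.

\begin{corollary}
A closed type of $\KK_0$ has a term if and only if its interpretation has a global element in every diagram.
Two closed terms of the same type are equal if and only if their interpretations are equal in every diagram.
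\end{corollary}

\begin{proof}
Take $D=\Cl\KK_0$ and $u=\id$.
By Proposition~\ref{prop:lift}, both $\pi$ and $\pi'$ are weak equivalences.
The unique morphism $S\colon\KK_0\to\GG$ is a section of $\pi$, so it is a weak equivalence.
Hence so is the interpretation $\pi'S\colon\KK_0\to\Alg(D)$.
This proves both ``if'' directions, and the converses are clear.
\end{proof}

Freely adding inverses to the operations $\md_\mu$ turns a model $\KK$ into a strong model $\KK^{\mathrm{s}}$.
This may add terms in locked contexts, but for the syntax it changes nothing that is closed.

\begin{corollary}
The morphism $\KK\to\KK^{\mathrm{s}}$ is a weak equivalence when $\KK$ is $\KK_0$ or the internal language of a diagram.
\end{corollary}

\begin{proof}
We have $(\La D)^{\mathrm{s}}\cong\La^{\mathrm{s}}D$, and $\Cl\La D\to\Cl\La^{\mathrm{s}}D$ commutes with the two units.
These are equivalences by Theorem~\ref{thm:main}.
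Being initial, $\KK_0$ is a retract of $\La\Cl\KK_0$, and weak equivalences are closed under retracts.
\end{proof}

Co-dextrification is not limited to extensional type theory, and neither is the model of algebras.
Suppose that each $D_r$ has a class of \emph{display maps}, which contains the isomorphisms and is closed under composition and pullback.
Call an arrow $j$ of $D_r/X$ \emph{anodyne over $X$} if its pullback along every $V\to X$ has the left lifting property with respect to display maps.
By an \emph{intensional model} we mean a structure as in Definition~\ref{def:model}, with three changes.
Identity types with their eliminator replace $\Eq$.
In (M5), reindexing of terms along $m$ is only required to have a section that commutes with reindexing.
Rule (M6) is dropped.

\begin{proposition}
Suppose that the following hold for every display map $f\colon Y\to X$ in $D_p$ and every $\mu\colon p\to q$.
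\begin{enumerate}
\item Dependent products along pullbacks of $D_\mu f$ take display maps to display maps.
\item The diagonal $Y\to Y\times_XY$ factors as an arrow that is anodyne over $X$, followed by a display map $e$.
\item $D_\mu f$ factors as an arrow $j_\mu$ followed by a display map $f_\mu$, and $D_\nu j_\mu$ is anodyne over $D_\nu D_\mu X$ for every $\nu$.
\end{enumerate}
Then there is an intensional model whose category of closed types at $r$ is equivalent to the full subcategory of $D_r$ on the objects $X$ such that $X\to1$ is a display map.
Its modal types are given by the factorisations in (3).
If $D_\mu$ preserves display maps, then the lock $-/\mu$ also has a dependent right adjoint.
\end{proposition}

\begin{proof}
Take strong algebras as contexts, and keep only the types $(f,x)$ in which $f$ is a display map.
Conditions (M1)--(M3) and the description \eqref{eq:terms} of coalgebras are unchanged.
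Closed types are computed as in Proposition~\ref{prop:lift}.
The types $1$, $\Sigma$ and $\Pi^\mu$ of Proposition~\ref{prop:alg} restrict.
For $\Pi^\mu$ this follows from (1), since $g^{D_\mu f}$ is the dependent product of a pullback of $g$ along a pullback of $D_\mu f$.

Choose the factorisations in (2) and (3).
Put $\mathrm{Id}(y,y'):=(e,(y,y'))$, with reflexivity given by the first factor in (2).
Put $\mt{\mu}{(f,x)}:=(f_\mu,\md_\mu x)$, with introduction $y\mapsto j_\mu\cdot\md_\mu y$.

Each eliminator must extend terms along a certain arrow of contexts.
By Corollary~\ref{cor:ext}, the unlocked part of that arrow is the restriction $P_1\{k,x'\}\to P_1\{kj,x'\}$ along an arrow $j$ that is anodyne over the codomain $X'$ of $k$.
For identity types $j$ is the first factor in (2), and for modal types it is $D_\nu j_\mu$.
A motive $(g\colon Z'\to Z,z)$ together with a term of its restriction is an element of $P_1V$, where
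\[
V:=Z^k\times_{Z^{kj}}(Z')^{kj}.
\]
The two evaluations form a commutative square from the pullback of $j$ along $V\to X'$ to $g$.
A diagonal filler exists by assumption, and it transposes to a section of $(Z')^k\to V$.
Choose one such section for each $f$, $g$, $\mu$ and $\nu$, and define the eliminator as its image under $P_1$.
The typing and computation rules hold because we chose a section.
The eliminator commutes with reindexing because the choice does not depend on $P$.

Finally, if $D_\mu$ preserves display maps then $(D_\mu f,\md_\mu x)$ is a type.
Since $P$ is strong, $\md_\mu$ is a natural bijection onto its terms.
\end{proof}

\end{document}
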